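\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lc}{\operatorname{lc}}

\begin{document}
\title{\bf\normalsize RINGS AND SKEW POLYNOMIAL RINGS\\ WHICH ARE QUASI-DUO ON ONE SIDE ONLY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question of Lam and Dugas on the left-right symmetry of the quasi-duo property is settled. It is shown that (1) there is a countable left primitive domain which is right quasi-duo but not left quasi-duo, (2) a skew polynomial ring can be right quasi-duo without being left quasi-duo, even when it is of automorphism type. The second result decides the case left open by the description of quasi-duo skew polynomial rings due to Leroy, Matczuk and Puczy{\l}owski. The construction rests on a matrix version of Makar-Limanov's theorem on algebraically closed division rings.
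\end{abstract}

\section*{\normalsize INTRODUCTION}

A ring is \emph{right (left) quasi-duo} when it has no maximal right (left) ideals other than two-sided ones. This amounts to asking that its right (left) primitive factor rings be division rings. Lam and Dugas \cite[Question 7.7]{LD} asked whether a right quasi-duo ring can fail to be left quasi-duo.

Leroy, Matczuk and Puczy{\l}owski \cite{LMP} studied this question for skew polynomial rings. For an endomorphism $\tau$ of $R$, let $N(R)$ be the set of those $a\in R$ for which $a\tau(a)\cdots\tau^n(a)=0$ for some $n\geq1$. Their main theorem \cite[Theorem 3.4]{LMP} says that $R[x;\tau]$ is right (left) quasi-duo exactly when
\begin{enumerate}
\item[(i)] $R$ is right (left) quasi-duo;
\item[(ii)] $N(R)$ is a $\tau$-stable ideal, $R/N(R)$ is commutative, $\tau$ induces the identity on it, and the Jacobson radicals satisfy
$$J(R[x;\tau])=(J(R)\cap N(R))+N(R)[x;\tau]x.$$
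\end{enumerate}
They deduced that the quasi-duo property is symmetric for ordinary polynomial rings and for skew Laurent polynomial rings. Symmetry was then obtained for strongly $\Z$-graded rings in \cite{LMP2}, and for differential polynomial rings by Bien and \"Oinert \cite{BO}. For $R[x;\tau]$ it was not decided, since the side enters in (i), and \cite{BO} records this case as open. All the earlier answers known to us are positive and concern special classes of rings.

In this article we answer both questions. We construct a left primitive domain which is right but not left quasi-duo (Theorem \ref{main}), and we show that the dependence on the side in the above description is real, for endomorphisms and for automorphisms (Theorem \ref{skew}).

The idea is to adjoin, one after another, solutions $u,v$ of the equations $bu+(1-sb)v=1$. This forces the ring to be right quasi-duo. The difficulty is to keep a certain left ideal proper. We achieve it by working only with rings which are intersections of local subrings of a division ring.

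In Section 1 we construct a division ring over which linear matrices have singular values, except in the trivial case. The method, approximation by series whose coefficients solve differential equations, comes from Makar-Limanov \cite{ML} (see also Kolesnikov \cite{K1}), who treated polynomial equations. We need the result for matrices.

Section 2 uses this to show that rings of generalized polynomials are intersections of local rings. The main theorems are proved in Section 3, and Section 4 collects some consequences.

Rings are associative with unity, and subrings share the unity. A nonzero ring is \emph{local} if, for each of its elements $g$, either $g$ or $1-g$ is invertible. In $R[x;\tau]$ we have $xa=\tau(a)x$.

\section{\normalsize SINGULAR MATRICES OVER A DIVISION RING OF PUISEUX SERIES}

By a \emph{linear matrix} of size $n$ over a division ring $\Omega$ we mean an expression
$$A(w)=\sum_{l=1}^m B_l\,w\,C_l,\qquad B_l,C_l\in M_n(\Omega).$$
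For $z\in\Omega$, the matrix $A(z)$ is obtained by putting the scalar matrix $z$ in place of $w$. We consider the following property of $\Omega$.

\medskip\noindent
(P) \emph{If $A$ is a linear matrix and $A(y)$ is not nilpotent for some $y\in\Omega$, then $1-A(z)$ is singular for some $z\in\Omega$.}
\medskip

A \emph{differential field} will be a field of characteristic $0$ with two commuting derivations $\partial_1,\partial_2$. The ring $K\{Y\}$ of differential polynomials is the polynomial ring over $K$ in the indeterminates $\partial_1^i\partial_2^jY$. Degree in this ring means total degree. Every element of $K\{Y\}\setminus K$ has a zero in some differential extension field of $K$, namely a generic zero of the general component of an irreducible factor \cite[Ch.~IV, \S6]{Kol}. Taking the union of a chain of extensions of $(\Q(p,q),\partial/\partial p,\partial/\partial q)$, we fix a differential field $K\supseteq\Q(p,q)$ such that \emph{every element of $K\{Y\}\setminus K$ has a zero in $K$}. The field of fractions of $K\{Y\}$ is denoted by $K'$.

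For a differential field $F$ let $\D(F)=\bigcup_{N\geq1}F((h^{1/N}))$. We multiply these series by the familiar rule for composing symbols of differential operators. The powers of $h$ are central,
$$a*b=\sum_{j\geq0}\frac{h^j}{j!}\,\partial_1^j(a)\,\partial_2^j(b)\qquad(a,b\in F),$$
and the product is extended termwise. It is associative, since $(a*b)*c$ and $a*(b*c)$ are both equal to
$$\sum_{i,j,l\geq 0}\frac{h^{i+j+l}}{i!\,j!\,l!}\,\partial_1^{i+j}(a)\;\partial_2^i\partial_1^l(b)\;\partial_2^{j+l}(c).$$
From now on, series and matrices of series are always multiplied by this rule, and the sign $*$ is omitted.

For a series $f\ne0$, let $\nu(f)\in\Q$ be its least exponent and $\lc(f)\in F^\times$ the corresponding coefficient, and put $\nu(0)=\infty$. Then $\nu(fg)=\nu(f)+\nu(g)$, and $\lc(fg)$ is the product of $\lc(f)$ and $\lc(g)$ in $F$. Geometric series show that each $F((h^{1/N}))$, and hence $\D(F)$, is a division ring.

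As $\nu$ and $\lc$ are homomorphisms into abelian groups, the Dieudonn\'e determinant extends them to homomorphisms
$$\nu\colon GL_n(\D(F))\to\Q,\qquad \lc\colon GL_n(\D(F))\to F^\times.$$
These are unchanged by \emph{row operations}, that is, by adding a left multiple of one row to another. On a triangular matrix they take the same values as on the product of the diagonal entries. They are compatible with embeddings of differential fields.

Suppose $M\in GL_n(\D(F))$ has entries in $F[[h^{1/N}]]$, and let $\bar M\in M_n(F)$ be its constant term. Then $M$ can be made triangular by row operations over $F[[h^{1/N}]]$. Hence $\nu(M)\in\frac1N\Z$ and $\nu(M)\geq0$. Moreover $\nu(M)=0$ if and only if $\det\bar M\neq0$, and in that case $\lc(M)=\det\bar M$.

The next lemma is a version of a theorem of Sato and Kashiwara \cite{SK} (Cf.\ also \cite{CDK}).

\begin{lemma}\label{SK}
If all coefficients of the entries of $M\in GL_n(\D(K'))$ belong to $K\{Y\}$, then $\lc(M)\in K\{Y\}$.
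\end{lemma}
\begin{proof}
The ring $K\{Y\}$ is factorial, so it is the intersection of its localizations $V$ at prime elements. Each such $V$ is a discrete valuation ring which contains $\Q$ and is closed under $\partial_1,\partial_2$. Hence $V[[h^{1/N}]]$ is a subring of $\D(K')$. After multiplying $M$ by a power of $h$, it suffices to show that $\lc(M)\in V$ whenever $M$ has entries in $V[[h^{1/N}]]$.

We use induction on $N\nu(M)$. If $\det\bar M\ne0$, then $\lc(M)=\det\bar M\in V$. Otherwise the rows of $\bar M$ satisfy a linear relation over $V$ in which one coefficient is $1$. Thus row operations with multipliers in $V$ make one row of $M$ divisible by $h^{1/N}$. Dividing this row by $h^{1/N}$ preserves $\lc(M)$ and lowers $\nu(M)$ by $1/N$.
\end{proof}

We write $\D=\D(K)$.

\begin{lemma}\label{nilp}
Let $A$ be a linear matrix over $\D$. If the matrix $A(Y)$ over $\D(K')$ is nilpotent, then $A(y)$ is nilpotent for every $y\in\D$.
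\end{lemma}
\begin{proof}
Let $A(Y)^e=0$. Specializing $Y$ gives $A(y)^e=0$ for all $y\in K$. So, for $y_1,\dots,y_l\in K$, we have $(\sum\lambda_iA(y_i))^e=0$ for all rational $\lambda_i$. This identity then holds for central indeterminates $\lambda_i$, and we may put $\lambda_i=h^{r_i}$. Hence $A(y)^e=0$ for all finite sums $y=\sum y_ih^{r_i}$, and by continuity for all $y\in\D$.
\end{proof}

\begin{theorem}\label{closed}
The division ring $\D$ has property {\rm(P)}. Its centre is infinite, and $\D$ is infinite dimensional over it.
\end{theorem}
\begin{proof}
The centre contains $\Q$ and $h$, and the commutator of $p$ and $q$ in $\D$ is $h$. In a finite dimensional algebra of characteristic $0$ a nonzero scalar is not a commutator, as one sees by taking traces. This gives the second assertion.

Let $A$ be a linear matrix such that some $A(y)$ is not nilpotent, and put $L(w)=1-A(w)$. Suppose that $L(c)$ is invertible for every $c\in\D$. We derive a contradiction by a Newton--Puiseux process.

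\emph{Step 1. The Newton polygon at $c\in\D$.} Choose $N$ such that $c$ and the entries of the coefficients of $A$ lie in $K((h^{1/N}))$. Let $t$ be a central indeterminate. By the Euclidean algorithm, row operations over $K'((h^{1/N}))[t]$ bring $L(c)-tA(Y)$ to triangular form. Let $g=\sum_jg_jt^j$ be the product of the diagonal entries. Putting $t=0$ we see that $g_0\neq0$ and $\nu(g_0)=\nu(L(c))$. For $r\in\Q$ set
$$\varphi_c(r)=\min_j\,(\nu(g_j)+jr),$$
and let $I_c(r)$ be the set of those $j$ at which the minimum is attained. Comparing the defining inequalities gives
\begin{equation}\label{concave}
\max I_c(r')\leq\min I_c(r)\qquad\text{for } r<r'.
\end{equation}

Make $K'(t)$ a differential field by $\partial_1t=\partial_2t=0$, and substitute $th^r$ for $t$ in the triangular form. We find that $L(c+h^rtY)$ is invertible over $\D(K'(t))$, and that $\nu$ and $\lc$ take on it the values $\varphi_c(r)$ and $\sum_{j\in I_c(r)}\lc(g_j)t^j$. This matrix is the image of $L(c+h^rY)$ under the differential $K$-embedding $K'\to K'(t)$ sending $Y$ to $tY$. Together with Lemma \ref{SK} this yields:

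\smallskip
(a) $L(c+h^rY)$ is invertible, and $\nu(L(c+h^rY))=\varphi_c(r)$. The element $P_{c,r}=\lc(L(c+h^rY))$ lies in $K\{Y\}$, and $I_c(r)$ is the set of degrees of its nonzero homogeneous components.

\smallskip\noindent
In particular $\varphi_c$ and $I_c$ do not depend on the choices made. For $y\in K$, the automorphism $Y\mapsto Y+y$ of $K'$ gives:

\smallskip
(b) If $c'=c+h^ry$, then $\varphi_{c'}(r)=\varphi_c(r)$ and $P_{c',r}(Y)=P_{c,r}(Y+y)$.

\smallskip
Call $c$ \emph{good} if $g\ne g_0$. For a good $c$ there is a unique $r(c)\in\Q$ such that $I_c(r(c))$ contains both $0$ and a positive integer. We have $0\notin I_c(r)$ exactly when $r<r(c)$.

The element $0$ is good. Otherwise the diagonal entries of the triangular form would be nonzero constants, so $1-tA(Y)$ would be invertible over $\D(K')[t]$. Its inverse is $\sum_j t^jA(Y)^j$, so $A(Y)$ would be nilpotent, contrary to Lemma \ref{nilp}.

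\emph{Step 2. Successive approximation.} Put $c_0=0$. Given a good $c_i$, let
$$r_i=r(c_i),\qquad P_i=P_{c_i,r_i},\qquad m_i=\deg P_i.$$
By (a), $m_i\geq1$ and $P_i(0)\neq0$. Choose a zero $y_i\in K$ of $P_i$ and put $c_{i+1}=c_i+h^{r_i}y_i$. Let $\mu_i$ be the least degree occurring in $P_i(Y+y_i)$, so that $1\leq\mu_i\leq m_i$.

By (a) and (b), $\min I_{c_{i+1}}(r_i)=\mu_i>0$. Hence $c_{i+1}$ is good and $r_{i+1}>r_i$, and (\ref{concave}) gives $m_{i+1}\leq\mu_i$. Since $0\notin I_{c_{i+1}}(r_i)$ and $0\in I_{c_i}(r_i)$, we also have
\begin{equation}\label{grow}
\nu(L(c_{i+1}))>\varphi_{c_{i+1}}(r_i)=\varphi_{c_i}(r_i)=\nu(L(c_i)).
\end{equation}

\emph{Step 3. Convergence.} As $1\leq m_{i+1}\leq\mu_i\leq m_i$, there are $i_0$ and $m\geq 1$ such that $m_i=\mu_i=m$ for all $i\geq i_0$. For such $i$ the polynomial $H=P_i(Y+y_i)$ is homogeneous of degree $m$. Thus
$$P_i(\lambda y_i)=(\lambda-1)^mH(y_i)\qquad(\lambda\in\Q),$$
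and $H(y_i)\neq0$ because $P_i(0)\ne0$. The coefficient of $\lambda$ on the right is nonzero. Hence $P_i$ has a nonzero component of degree $1$, and so $0,1\in I_{c_i}(r_i)$.

Therefore $r_i=\nu(g_0)-\nu(g_1)$, where $g$ is computed at $c_i$. If $N$ is suitable for $c_i$ in Step 1, it follows that $r_i\in\frac1N\Z$, and $N$ is suitable for $c_{i+1}$ too. So a single $N$ serves for all $i\geq i_0$. The increasing sequence $r_i$ then tends to infinity, and the $c_i$ converge to some $c\in K((h^{1/N}))$.

By assumption $L(c)$ is invertible. For large $i$ we have $L(c_i)=L(c)(1+M_i)$, where $\nu$ is positive on all entries of $M_i$. Hence $\nu(L(c_i))=\nu(L(c))$ for large $i$, contradicting (\ref{grow}).
\end{proof}

\section{\normalsize INTERSECTIONS OF LOCAL SUBRINGS}

From now on $k$ is the centre of $\D$, and tensor products without a subscript are taken over $k$. A division $k$-algebra $Q$ is called \emph{admissible} if its centre is $k$, $\dim_kQ=\infty$, and $Q$ embeds in a division $k$-algebra with property (P). By Theorem \ref{closed}, $\D$ is admissible. A subalgebra of a division $k$-algebra is called \emph{saturated} if it is the intersection of a nonempty family of local $k$-subalgebras.

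Throughout this section $Q$ is admissible and $E=Q\langle u\rangle$ is the free product of $Q$ and $k[u]$ over $k$. It is graded by the degree in $u$:
$$E=\bigoplus_{j\geq0}E_j,\qquad E_j=QuQ\cdots uQ\simeq Q^{\otimes(j+1)}.$$
An $n\times n$ matrix is \emph{full} if it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. We need three results of Cohn \cite[Chapters 4--6]{C}.

\begin{enumerate}
\item[(C1)] The ring $E$ is a free ideal ring. Universally inverting all full matrices over $E$ gives a division ring $U\supseteq E$, its universal field of fractions. Each element of $U$ is an entry of $L^{-1}$ for some full $L$. A homomorphism on $E$ which makes all full matrices invertible extends uniquely to $U$.
\item[(C2)] Let $\phi$ be a homomorphism from $E$ to a division ring. Universally inverting all square matrices $L$ for which $\phi(L)$ is invertible gives a local ring, each element of which is an entry of some such $L^{-1}$. These matrices are full, so this ring maps onto a local subalgebra $\OO_\phi$ of $U$ containing $E$.
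\item[(C3)] (The specialization lemma, \cite[\S6.2]{C}.) Let $\Delta$ be a division ring which is infinite dimensional over its infinite centre $k$. For each full matrix $L$ over $\Delta\langle u\rangle$ there is $c\in\Delta$ such that $L(c)$ is invertible.
\end{enumerate}

In (C1) and (C2) one may take $L$ with entries of degree at most $1$. This follows by repeating Higman's enlargement
$$\begin{pmatrix}*&*\\ *&g+g'g''\end{pmatrix}\longmapsto\begin{pmatrix}*&*&0\\ *&g&g'\\0&-g''&1\end{pmatrix}.$$
Under any homomorphism the new matrix is invertible if and only if the old one is, and the old inverse is then a corner of the new one.

We will use two expansions of the elements of $U$. Let $\Pi=\prod_{j\geq 0}U^{\otimes(j+1)}$ be the power series completion of $U\langle w\rangle$. Let $t$ be a central indeterminate and $U(t)$ the division ring of fractions of $U[t]$. Define homomorphisms, identical on $Q$, by
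$$\iota\colon E\to\Pi,\quad u\mapsto u+w;\qquad\quad\theta\colon E\to U(t),\quad u\mapsto tu.$$
If $L$ is full, then both the constant term of $\iota(L)$ and the value of $\theta(L)$ at $t=1$ are equal to $L$. Hence $\iota(L)$ and $\theta(L)$ are invertible, and $\iota$ and $\theta$ extend to $U$. The constant term of $\iota(f)$ is $f$, for every $f\in U$.

\begin{lemma}\label{poly}
Let $f\in U$. If $\iota(f)$ is a polynomial in $w$ of degree at most $m$, then $f\in E_0+\dots+E_m$.
\end{lemma}
\begin{proof}
Let $f$ be an entry of $L^{-1}$, and choose $c\in Q$ with $L(c)$ invertible, by (C3). Replacing the generator $u$ by $u-c$ changes neither $\iota$ nor $E_0+\dots+E_m$. So we may assume that $L(0)$ is invertible. Then the expansion of $\theta(f)$ in $U((t))$ has the form $\sum_{j\geq0}f_jt^j$ with $f_j\in E_j$.

Substituting $(t-1)u$ for $w$ gives a homomorphism $\Pi\to U[[t-1]]$. Its composite with $\iota$ agrees on $E$, hence on $U$, with the expansion of $\theta$ in powers of $t-1$. So $\theta(f)$ is a polynomial in $t$ of degree at most $m$, whose value at $t=1$ is $f$. Thus $f=f_0+\dots+f_m$.
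\end{proof}

\begin{lemma}\label{adm}
The division ring $U$ is admissible.
\end{lemma}
\begin{proof}
Let $f$ be central in $U$. Each homogeneous component $F_j$ of $\iota(f)$ commutes with $Q$. Suppose $F_j\neq0$ for some $j\geq1$. Write $F_j=\sum_l g_l\otimes G_l$, with $k$-independent $g_l\in U$ and $k$-independent $G_l\in U^{\otimes j}$. For $a\in Q$ we have $\sum ag_l\otimes G_l=\sum g_l\otimes G_la$. So $Qg_1$ lies in the $k$-span of the $g_l$, contrary to $\dim_kQ=\infty$. Hence $\iota(f)$ is constant, and $f\in Q$ by Lemma \ref{poly}. This shows that the centre of $U$ is $k$. Clearly $\dim_kU=\infty$.

For a full matrix $L$, the set $\{c\in Q\mid L(c)\text{ is invertible}\}$ is nonempty by (C3). Taking diagonal sums, we see that these sets are closed under finite intersections. So they belong to an ultrafilter $\mathcal F$ on the set $Q$. The homomorphism $E\to Q^Q/\mathcal F$, $f\mapsto(f(c))_{c\in Q}$, makes all full matrices invertible, and so extends to an embedding of $U$.

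Let $\Omega\supseteq Q$ be a division $k$-algebra with property (P). Then $U$ embeds in the ultrapower $\Omega^Q/\mathcal F$. For fixed $n$ and $m$, property (P) is a first order statement, because a nilpotent $n\times n$ matrix over a division ring has $n$-th power zero. Hence the ultrapower has property (P).
\end{proof}

The next proposition says that a rational function without poles is a polynomial. Besides property (P), its proof uses the classical idea of a minimal linear representation of a rational series (Cf.\ \cite{Sch}, \cite{CR}).

\begin{prop}\label{liouville}
The ring $E$ is saturated in $U$.
\end{prop}
\begin{proof}
By Lemma \ref{adm} there is a division $k$-algebra $\Omega\supseteq U$ with property (P). For $z\in\Omega$, let $\phi_z\colon E\to\Omega$ be identical on $Q$ and send $u$ to $u+z$. Given $f\in U\setminus E$, we will find $z$ such that $f\notin\OO_{\phi_z}$. By Lemma \ref{poly}, the series $F=\iota(f)$ is not a polynomial.

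Put $W=UwU$. If $e_i\in U$ are $k$-independent and $G_i\in\Pi$, then $\sum e_iwG_i=0$ forces all $G_i=0$. Hence, for every left $U$-subspace $V$ of $\Pi$, multiplication identifies $W\otimes_UV=U\otimes V$ with $WV$. In particular $WV\cap WV'=W(V\cap V')$. Call $V$ \emph{stable} if it is finite dimensional and $V\subseteq U\oplus WV$. An intersection of two stable subspaces is stable.

For a stable $V$, deleting the constant term is a left $U$-linear map $V\to W\otimes_UV$. Substituting $z\in\Omega$ for $w$ in the factor $W$, we get an $\Omega$-linear endomorphism $\rho_z$ of $\Omega\otimes_UV$. This is compatible with inclusions of stable subspaces. Suppose that the entries of a column $Z$ span $V$ and that $Z=\beta+AZ$, with $\beta$ a column over $U$ and $A\in M_n(W)$. Then $A$ is a linear matrix, and
\begin{equation}\label{rho}
\rho_z(\gamma\otimes Z)=\gamma A(z)\otimes Z\qquad\text{for all rows }\gamma\in\Omega^n,
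\end{equation}
where $\gamma\otimes Z$ stands for $\sum_i\gamma_i\otimes Z_i$.

Let $L$ be any full matrix with entries of degree at most $1$ such that $f$ is an entry of $L^{-1}$. There is $A\in M_n(W)$ with
$$\iota(L)=L(1-A),\qquad \phi_z(L)=L(1-A(z)).$$
Thus $F$ is an entry of $Z=(1-A)^{-1}\beta$, where $\beta$ is a column of $L^{-1}$. Since $Z=\beta+AZ$, the entries of $Z$ span a stable subspace $V_L$ containing $F$. By (\ref{rho}), if $\phi_z(L)$ is invertible, then $1-\rho_z$ is surjective on $\Omega\otimes_UV_L$, and hence injective.

Choose a stable subspace $V_0$ of least dimension $n_0$ containing $F$. It is contained in every $V_L$. Arrange a basis of $V_0$ in a column $Z_0$, and write $Z_0=\beta_0+A_0Z_0$. Then $Z_0=\sum_jA_0^j\beta_0$. As $F$ is not a polynomial, $A_0^{n_0}\neq0$. A nonzero entry of $A_0^{n_0}$ is a full $1\times1$ matrix over $U\langle w\rangle$. So (C3), which applies to $U$ by Lemma \ref{adm}, gives $y\in U$ with $A_0(y)^{n_0}\neq0$. The matrix $A_0(y)$ is therefore not nilpotent.

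By (P) there is $z\in\Omega$ such that $1-A_0(z)$ is singular. By (\ref{rho}), $1-\rho_z$ is not injective on $\Omega\otimes_UV_0$, hence not on any $\Omega\otimes_UV_L$. So $\phi_z(L)$ is singular for every $L$ as above. This means that $f\notin\OO_{\phi_z}$.
\end{proof}

For a $k$-subalgebra $\OO$ of $Q$, the subalgebra of $E$ generated by $\OO$ and $u$ is $\OO\langle u\rangle=\bigoplus_j\OO^{\otimes(j+1)}$.

\begin{corollary}\label{gauss}
If $\OO$ is a local $k$-subalgebra of $Q$, then $\OO\langle u\rangle$ is saturated in $U$.
\end{corollary}
\begin{proof}
Let $\Lambda\subseteq U((t))$ be the ring of all series $\sum_{j\geq0}g_jt^j$ with $g_j\in\OO^{\otimes(j+1)}\subseteq E_j$. Such a series is invertible in $\Lambda$ whenever $g_0$ is invertible in $\OO$, so $\Lambda$ is local. Regard $\theta$ as an embedding of the division ring $U$ in $U((t))$. Then $\theta^{-1}(\Lambda)$ is a local $k$-subalgebra of $U$, and $\theta^{-1}(\Lambda)\cap E=\OO\langle u\rangle$. It remains to apply Proposition \ref{liouville}.
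\end{proof}

\section{\normalsize MAIN RESULTS}

We begin with a form of the criterion of Lam and Dugas \cite{LD} in terms of unimodular pairs.

\begin{lemma}\label{crit}
A ring $S$ is right quasi-duo if and only if $bS+(1-sb)S=S$ for all $b,s\in S$.
\end{lemma}
\begin{proof}
No proper two-sided ideal contains both $b$ and $1-sb$, so the condition is necessary. Conversely, suppose that $M$ is a maximal right ideal, $m\in M$ and $sm\notin M$. Then $1-smr\in M$ for some $r\in S$. With $b=mr$ we get $bS+(1-sb)S\subseteq M$.
\end{proof}

For elements $a_1,a_2$ of a $k$-algebra $R$ we consider the condition
\begin{equation}\label{star}
p_1,p_2\in R,\quad p_1a_1+p_2a_2\in k\quad\Longrightarrow\quad p_1=p_2=0.
\end{equation}
It implies that $Ra_1+Ra_2\neq R$. The following proposition is the step at which the two sides are treated differently.

\begin{prop}\label{step}
Let $R$ be a saturated subalgebra of an admissible division ring $Q$, and let $a_1,a_2\in R$ satisfy {\rm(\ref{star})}. For any $b,s\in R$ there are an admissible division ring $Q'\supseteq Q$ and a saturated subalgebra $R'\supseteq R$ of $Q'$ such that:
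\begin{enumerate}
\item $bR'+(1-sb)R'=R'$;
\item $a_1,a_2$ satisfy {\rm(\ref{star})} in $R'$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $c=1-sb$. If $b=0$, then $c=1$, and if $c=0$, then $bs=1$. In these cases take $Q'=Q$ and $R'=R$.

Let $b,c\neq0$. Let $E=Q\langle u\rangle$ and $U$ be as in Section 2, and take $Q'=U$, which is admissible by Lemma \ref{adm}. Put
$$v=c^{-1}(1-bu)\in E,\qquad\text{so that}\qquad bu+cv=1.$$
The substitution $u\mapsto v$ is an automorphism of $E$ which is identical on $Q$ and preserves degrees. It extends to $U$. So Corollary \ref{gauss} holds with $v$ in place of $u$.

Write $R=\bigcap_i\OO_i$, where the $\OO_i$ are local $k$-subalgebras of $Q$. For each $i$, at least one of $b,c$ is invertible in $\OO_i$. Define
$$R_i=\begin{cases}\OO_i\langle u\rangle&\text{if $c$ is invertible in $\OO_i$,}\\ \OO_i\langle v\rangle&\text{otherwise,}\end{cases}\qquad\qquad R'=\bigcap_iR_i\subseteq E.$$
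In the first case $v\in R_i$, and in the second $u=b^{-1}(1-cv)\in R_i$. Thus $R'$ contains $R$, $u$ and $v$, which gives (1). By Corollary \ref{gauss}, $R'$ is saturated in $U$.

Let $f\in R'$ have degree at most $m$, and let $\bar f\in E_m=Q^{\otimes m}\otimes Q$ be its component of degree $m$. We claim that
\begin{equation}\label{top}
\bar f\in Q^{\otimes m}\otimes R.
\end{equation}
If $R_i=\OO_i\langle u\rangle$, then clearly $\bar f\in Q^{\otimes m}\otimes\OO_i$. If $R_i=\OO_i\langle v\rangle$, then $f$ is a sum of products $g_0vg_1\cdots vg_j$ with $j\leq m$ and $g_l\in\OO_i$. The component of degree $1$ of $v$ is $eu$, where $e=-c^{-1}b$. Hence $\bar f$ is a sum of tensors
$$g_0e\otimes g_1e\otimes\dots\otimes g_{m-1}e\otimes g_m,$$
and again $\bar f\in Q^{\otimes m}\otimes\OO_i$. Expanding $\bar f$ with respect to a $k$-basis $(e_l)$ of $Q^{\otimes m}$, we see that its coefficients lie in every $\OO_i$. This proves (\ref{top}).

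Suppose now that $p_1a_1+p_2a_2\in k$, where $p_1,p_2\in R'$ are not both zero. Let $m$ be the larger of their degrees. If $m=0$, then $p_1,p_2\in R$ by (\ref{top}), contrary to (\ref{star}). If $m\geq1$, then $\bar p_1a_1+\bar p_2a_2=0$. By (\ref{top}) we can write $\bar p_j=\sum_le_l\otimes r_{jl}$ with $r_{jl}\in R$. Then $r_{1l}a_1+r_{2l}a_2=0$ for every $l$, so all $r_{jl}$ vanish by (\ref{star}). This contradicts the choice of $m$ and proves (2).
\end{proof}

We can now answer the question of Lam and Dugas.

\begin{theorem}\label{main}
There exists a countable $\Q$-algebra $B$ which is a left primitive domain, is right quasi-duo, and is not left quasi-duo.
\end{theorem}
\begin{proof}
Let $R_0=\D\langle u\rangle$, and let $Q_0$ be its universal field of fractions. By Lemma \ref{adm} and Proposition \ref{liouville}, $Q_0$ is admissible and $R_0$ is saturated in it. Choose $d\in\D\setminus k$ and put
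$$a_1=u,\qquad a_2=1-ud.$$
Let $p_1,p_2\in R_0$ be not both zero. Let $m$ be the larger of their degrees, and $\bar p_1,\bar p_2$ their components of degree $m$. The component of degree $m+1$ of $p_1a_1+p_2a_2$ is $\bar p_1\otimes1-\bar p_2\otimes d$. It is nonzero, since $1$ and $d$ are independent over $k$. Thus (\ref{star}) holds in $R_0$.

We construct admissible division rings $Q_0\subseteq Q_1\subseteq\cdots$, saturated subalgebras $R_n\subseteq Q_n$ in which (\ref{star}) holds, and countable $\Q$-algebras $S_n\subseteq R_n$. Let $S_0$ be generated by $u$ and $d$. As soon as $S_n$ is defined, we enumerate $S_n\times S_n$. Fix a surjection $n\mapsto(i(n),j(n))$ from $\mathbb N$ to $\mathbb N\times\mathbb N$ with $i(n)\leq n$.

At stage $n$, apply Proposition \ref{step} to $R_n\subseteq Q_n$ and to the $j(n)$-th pair $(b,s)$ of $S_{i(n)}\times S_{i(n)}$. This gives $Q_{n+1}$, $R_{n+1}$ and elements $u_n,v_n\in R_{n+1}$ with $bu_n+(1-sb)v_n=1$. Let $S_{n+1}$ be generated by $S_n$, $u_n$ and $v_n$.

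The countable $\Q$-algebra $S=\bigcup_nS_n$ is right quasi-duo by Lemma \ref{crit}. Since (\ref{star}) holds in every $R_n$, the left ideal $Sa_1+Sa_2$ is proper. Let $M$ be a maximal left ideal containing it. As $a_1d+a_2=1$, the left ideal $M$ is not two-sided.

Let $P\subseteq M$ be the annihilator of the simple module $S/M$, and put $B=S/P$. Then $B$ is left primitive and right quasi-duo, and its maximal left ideal $M/P$ is not two-sided. Since $J(B)=0$ and $B$ is right quasi-duo, $B$ is a subdirect product of division rings, and so it is reduced. Being also prime, it is a domain.
\end{proof}

We turn to skew polynomial rings. The next lemma can be read off from \cite{LMP}, but a direct proof is short.

\begin{lemma}\label{transfer}
Let $R=\Q\oplus I$ be a $\Q$-algebra, where $I$ is an ideal, and let $\tau$ be an endomorphism of $R$ with $\tau(I)\subseteq I$. Suppose that the ideal $I[x;\tau]x$ of $R[x;\tau]$ is nil. Then $R[x;\tau]$ is right (left) quasi-duo if and only if $R$ is right (left) quasi-duo.
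\end{lemma}
\begin{proof}
The product of the ideals $I[x;\tau]$ and $R[x;\tau]x$ lies in the nil ideal $I[x;\tau]x$. So every right or left primitive ideal contains one of these two ideals. The corresponding factor rings are $\Q[x]$ and $R$, and the first of them is commutative.
\end{proof}

\begin{theorem}\label{skew}
\begin{enumerate}
\item There is a countable left primitive domain $R$ with an endomorphism $\tau$ such that $R[x;\tau]$ is right quasi-duo but not left quasi-duo.
\item There is a countable reduced ring $R$ with an automorphism $\sigma$ such that $R[x;\sigma]$ is right quasi-duo but not left quasi-duo.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B$ be as in Theorem \ref{main}.

(1) Let $I$ be a maximal right ideal of $B$. It is two-sided, and it is nonzero because $B$ is not a division ring. Put $R=\Q\oplus I\subseteq B$.

For $b,s\in R$ we have $bB+(1-sb)B=B$, whence $I=bI+(1-sb)I$. Moreover $b$ or $1-sb$ is invertible modulo $I$. Thus $bR+(1-sb)R=R$, and $R$ is right quasi-duo.

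Let $V$ be a faithful simple left $B$-module. The elements of $V$ killed by $I$ form a proper submodule, which must be zero. So $Im=V$ for every nonzero $m\in V$, and $V$ is a faithful simple $R$-module. As $R$ is not a division ring, it is not left quasi-duo.

Let $\tau$ be the projection of $R$ onto $\Q$ with kernel $I$. Then $(I[x;\tau]x)^2=0$, and Lemma \ref{transfer} applies.

(2) We use the shift construction of \cite[Example 4.5]{LMP}. Inside $\prod_{i\in\Z}B$ let $I=\bigoplus_{i\in\Z}B$ and $R=\Q\oplus I$, and let $\sigma$ be the shift. The ring $R$ is a directed union of subrings isomorphic to $B^n\times\Q$, so it is right quasi-duo by Lemma \ref{crit}. It maps onto $B$, so it is not left quasi-duo.

Let $f\in I[x;\sigma]x$ have all its coefficients supported in $[-n,n]$. In each term of $f^{2n+2}$ the last coefficient is shifted by at least $2n+1$ places, so its support misses that of the first. Hence $f^{2n+2}=0$, and Lemma \ref{transfer} applies again.
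\end{proof}

\begin{remark}
The skew polynomial rings of Theorem \ref{skew} satisfy condition (ii) of the Introduction, by \cite[Theorem 3.4]{LMP}. So in condition (i) of that description the two sides cannot be interchanged, and the symmetry proved in \cite{LMP} for $R[x]$ and $R[x,x^{-1};\sigma]$ does not extend to $R[x;\sigma]$.
\end{remark}

\section{\normalsize APPLICATIONS AND EXAMPLES}

Rings which are primitive on one side only were constructed by Bergman \cite{B} and Jategaonkar \cite{J}. The ring $B$ of Theorem \ref{main} shows that this asymmetry can take an extreme form.

\begin{corollary}
There is a left primitive domain which is not a division ring, although all its right primitive homomorphic images are division rings. In particular, it is not right primitive.
\end{corollary}

Since coefficients in $R[x;\tau]$ are written on the left, the two sides of such a ring do not play the same role. Nevertheless either side can be the one that fails.

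\begin{example}
Let $R$ be one of the rings of Theorem \ref{skew}, with its endomorphism $\tau$ (where $\tau=\sigma$ in the second case). The opposite ring $R^{op}$ is left but not right quasi-duo, and $\tau$ is an endomorphism of it. The ideal $I^{op}[x;\tau]x$ is nil, by the same arguments as before. By Lemma \ref{transfer}, $R^{op}[x;\tau]$ is left but not right quasi-duo.
\end{example}

Cohn proposed to define algebraic closedness of a division ring by the existence of \emph{singular eigenvalues} (Cf.\ \cite{C}, \cite{K2}). For a square matrix $M$, these are the elements $\lambda$ such that $M-\lambda1$ is singular. Theorem \ref{closed} provides a division ring of this kind.

\begin{corollary}
Every square matrix over $\D$ has a singular eigenvalue in $\D$. If the matrix is not nilpotent, it has a nonzero one.
\end{corollary}
\begin{proof}
A nilpotent matrix has the singular eigenvalue $0$. If $M$ is not nilpotent, apply (P) to $A(w)=wM$ with $y=1$. We get $z\in\D$, necessarily nonzero, such that $1-zM$ is singular. Then $M-z^{-1}1$ is singular.
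\end{proof}

We end with the limits of these results. Characteristic zero is used throughout Section 1, and we do not know an example of prime characteristic. Also, our skew polynomial rings inherit their asymmetry from the coefficient ring, as they must by \cite{LMP}. We have not decided whether an Ore extension $R[x;\tau,\delta]$ of a ring $R$ which is quasi-duo on both sides can be quasi-duo on one side only.

\begin{thebibliography}{99}
\bibitem{B} G. M. Bergman, A ring primitive on the right but not on the left, Proc. Amer. Math. Soc. 15 (1964), 473--475.
\bibitem{BO} M. H. Bien, J. \"Oinert, Quasi-duo differential polynomial rings, arXiv:1607.03178.
\bibitem{CDK} S. Carpentier, A. De Sole, V. G. Kac, Some algebraic properties of differential operators, arXiv:1201.1992.
\bibitem{C} P. M. Cohn, Skew Fields: Theory of General Division Rings, Cambridge University Press, 1995.
\bibitem{CR} P. M. Cohn, C. Reutenauer, A normal form in free fields, Canad. J. Math. 46 (1994), 517--531.
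\bibitem{J} A. V. Jategaonkar, A counter-example in ring theory and homological algebra, J. Algebra 12 (1969), 418--440.
\bibitem{Kol} E. R. Kolchin, Differential Algebra and Algebraic Groups, Academic Press, 1973.
\bibitem{K1} P. S. Kolesnikov, The Makar-Limanov algebraically closed skew field, Algebra and Logic 39 (2000), 378--395.
\bibitem{K2} P. S. Kolesnikov, Different definitions of algebraically closed skew fields, Algebra and Logic 40 (2001), 219--230.
\bibitem{LD} T. Y. Lam, A. S. Dugas, Quasi-duo rings and stable range descent, J. Pure Appl. Algebra 195 (2005), 243--259.
\bibitem{LMP} A. Leroy, J. Matczuk, E. R. Puczy{\l}owski, Quasi-duo skew polynomial rings, J. Pure Appl. Algebra 212 (2008), 1951--1959; arXiv:0910.5374.
\bibitem{LMP2} A. Leroy, J. Matczuk, E. R. Puczy{\l}owski, A description of quasi-duo $\Z$-graded rings, Comm. Algebra 38 (2010), 1319--1324.
\bibitem{ML} L. Makar-Limanov, Algebraically closed skew fields, J. Algebra 93 (1985), 117--135.
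\bibitem{SK} M. Sato, M. Kashiwara, The determinant of matrices of pseudo-differential operators, Proc. Japan Acad. 51 (1975), 17--19.
\bibitem{Sch} M. P. Sch\"utzenberger, On the definition of a family of automata, Information and Control 4 (1961), 245--270.
\end{thebibliography}
\end{document}
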